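\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{que}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
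\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Kos}{\mathrm{Kos}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The telescope conjecture and Gorenstein duality for noetherian ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Ravenel's telescope conjecture holds, at every prime and height, for all modules over any commutative ring spectrum with noetherian homotopy groups. If such a ring spectrum is $L_n^f$-local, then it becomes complex orientable after smashing with a finite even complex which depends only on $p$ and $n$. We deduce Venkov's theorem and local Gorenstein duality for compact Lie groups with coefficients which need not be complex orientable, even or regular.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

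\section{Introduction}
A commutative ring spectrum $R$ is \emph{noetherian} if the graded ring $\pi_*R$ is noetherian. This is the standard setting for commutative algebra in stable homotopy theory, since local cohomology, support and duality all behave well there~\cite{BHV,BG}. Applications usually need more. Pol and Williamson~\cite{PW} prove Venkov's finite generation theorem for $R^*(BG)$ when $R$ is also complex orientable, and local Gorenstein duality for $C^*(BG;R)$ when $\pi_*R$ is even and of finite global dimension. They propose to reach other coefficients by descent from complex orientable ones.

This raises a basic question: how far can a noetherian ring spectrum be from a complex orientable one? The failure of the telescope conjecture~\cite{BHLS} makes it unclear even whether complex cobordism sees all of its $v_n$-periodic homotopy. We answer both questions at all finite heights. Throughout, we fix a prime $p$ and work $p$-locally.

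\subsection*{The telescope conjecture}
The telescope conjecture for a spectrum $M$ asserts that $L_n^fM\to L_nM$ is an equivalence. Burklund, Hahn, Levy and Schlank~\cite{BHLS} showed that it fails for the sphere whenever $n\geq 2$. It is classical that it holds for \emph{$MU$-nilpotent} spectra, those in the thick ideal generated by $MU$. Our main result, Theorem~\ref{thm:telescope}, gives a criterion which involves only the homotopy ring.

\begin{thm*}
Let $R$ be a commutative noetherian ring spectrum. For every $R$-module $M$ and every $n$, the maps $L_n^fM\to L_nM$ and $L_{T(n)}M\to L_{K(n)}M$ are equivalences.
\end{thm*}

Mahowald and Rezk conjectured that the telescope conjecture holds for all fp-spectra~\cite[Conjecture 3.9]{MR}. The theorem proves this for all fp-spectra which are modules over a commutative noetherian ring spectrum. We make no claim about other smashing localizations of $R$-modules.

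\subsection*{Complex orientations}
Wood's theorem says that $KO$ becomes complex orientable after smashing with the cone of $\eta$. Theorem~\ref{thm:wood} shows that this is a general consequence of being noetherian. We write $X(m)$ for Ravenel's Thom spectrum over $\Omega SU(m)$.

\begin{thm*}
For each $n$ there are a nonzero finite even complex $F$ and an integer $m$ such that $R\otimes\End(F)$ and $R\otimes X(m)$ are complex orientable for every $L_n^f$-local commutative noetherian ring spectrum $R$.
\end{thm*}

In the language of Carrick~\cite{Carrick}, these ring spectra have uniformly bounded chromatic defect.

\subsection*{Cochain spectra}
We say that $R$ has \emph{finite height} if $R\otimes V$ is bounded above for some nonzero finite spectrum $V$. This includes all $L_n^f$-local spectra and all fp-spectra. The next statement combines Theorems~\ref{thm:venkov} and~\ref{thm:duality}; the second of these also treats the non-orientable case.

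\begin{thm*}
Let $R$ be a commutative noetherian ring spectrum which has finite height or is complex orientable, and let $G$ be a compact Lie group. Then $R^*(BG)$ is noetherian. If $R$ has local Gorenstein duality and the adjoint bundle on $BG$ is $R$-orientable, then $C^*(BG;R)$ has local Gorenstein duality.
\end{thm*}

\subsection*{The main ingredients}
Koszul objects reduce the main theorem to the study of an $\E_2$-ring $B$ whose homotopy has finite length. There are then three steps.

The group of coordinate changes acts on $MU_*B$. We use the chromatic Nullstellensatz~\cite{BSY} to show that the stabilizers of points are finite (Proposition~\ref{prop:inertia}). This is where the $\E_\infty$-structure of $R$ is essential.

Next we prove a uniform periodicity theorem (Theorem~\ref{thm:uniform}). Modulo $I_n$, the classes $v_{k+1},\dots,v_{k+n}$ are invariant over $X(p^k)$. We realize them as self-maps of a module whose number of cells is bounded independently of $k$. The same construction shows that the $MU$-Hurewicz map of suitable $\E_2$-rings hits a power of every primitive element (Theorem~\ref{thm:F}).

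Finally we attach a normalized length to the homotopy of $B\otimes X(m)$. It does not increase with $m$, and it drops whenever a class dies in $B\otimes X(m+1)$. The first two steps give a bound on denominators which forces it to stabilize. Hence only finitely many stages of the Devinatz--Hopkins--Smith filtration of $MU$ matter, and $B$ is $MU$-nilpotent.

\subsection*{Relation to other work}
Section~\ref{sec:selfmaps} builds on Jeff Smith's construction of finite complexes~\cite[Appendix C]{Ravenel}, which we apply over a polynomial extension, and on the thick subcategory argument of Hopkins and Smith~\cite{HS}. The complex $F$ is of the kind used by Hopkins and Ravenel to prove the smash product theorem~\cite[Chapter 8]{Ravenel}. Finite chromatic defect and finite orientation order were known for particular families such as higher real $K$-theories~\cite{Carrick,BC,DLS}. For a recent case of the Mahowald--Rezk conjecture in a different direction, see~\cite{AK}.

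The closest result to our main theorem is one attributed to Burklund, Clausen and Levy in~\cite[Theorem 2]{BM}: Lubin--Tate theory is the $T(n)$-localized colimit of the finite Galois extensions of the $T(n)$-local sphere. We do not use it, although together with Proposition~\ref{prop:inertia} it should give a second route to Theorem~\ref{thm:telescope}. The last section follows the methods of Venkov~\cite{Venkov}, Greenlees--Lyubeznik~\cite{GL} and Benson--Greenlees~\cite{BG}.

\subsection*{Conventions}
A commutative ring spectrum is an $\E_\infty$-ring. Modules over an $\E_2$-ring form a monoidal category in which compact objects are dualizable. An object \emph{finitely builds} the objects of the thick subcategory it generates. An even complex is a spectrum with cells only in even dimensions. A ring spectrum is complex orientable if its unit extends over $\Sigma^{-2}\CP^\infty$. We put $I_n=(p,v_1,\dots,v_{n-1})\subset MU_*$.

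We often use the following without comment. If $a$ and $a'$ commute, and $p$ and $a-a'$ are nilpotent, then $a^q=(a')^q$ for every large power $q$ of $p$. The bound on $q$ depends only on the two orders of nilpotence.

\section{Complex cobordism and nilpotence}
In this section we collect the standard facts which we will need.

\subsection{Nilpotence}
For a spectrum $Y$, let $\K(Y)$ be the kernel of $\pi_*Y\to MU_*Y$. The nilpotence theorem~\cite{DHS} says that the homogeneous elements of $\K(Y)$ are nilpotent when $Y$ is a ring spectrum.

\begin{lem}\label{lem:nil}
Let $A$ be an $\E_2$-ring and $W$ a compact $A$-module.
\begin{itemize}
\item[(a)] A self-map $f$ of $W$ is nilpotent if $MU\otimes f$ is. In particular $W=0$ if $MU\otimes W=0$.
\item[(b)] If $MU\otimes W$ is a nonzero free $MU\otimes A$-module, then $W$ finitely builds $A$.
\item[(c)] If $I_n$ is nilpotent in $MU_*A$ and $V$ is a generalized Moore spectrum of type $n$, then $A\otimes V$ finitely builds $A$.
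\end{itemize}
\end{lem}
\begin{proof}
Part (a) is the nilpotence theorem for $\End_A(W)$. For (b), the fibre $J\to A$ of the coevaluation $A\to W\otimes_AW^\vee$ is null after tensoring with $MU$. The nilpotence theorem for the tensor algebra on $J^\vee$ shows that some $J^{\otimes s}\to A$ is null. Thus $A$ is a retract of the cofibre, which $W$ finitely builds. For (c), $V$ is an iterated cofibre of $v_i$-self-maps with $i<n$, and these become nilpotent over $A$ by (a).
\end{proof}

\begin{lem}\label{lem:ahss}
Let $Y$ be a spectrum and $T$ a finite even complex. All boundaries in the Atiyah--Hirzebruch spectral sequence for $Y_*T$ lie in $H_*(T;\K(Y))$. If $\K(Y)$ vanishes in degrees $\geq c$, then $\pi_*(\tau_{\geq c}Y\otimes T)\to MU_*(Y\otimes T)$ is injective. If $\K(Y)=0$, then $\K(Y\otimes T)=0$, and $Y$ is complex orientable if it is a ring spectrum.
\end{lem}
\begin{proof}
Compare with the spectral sequence for $(MU\otimes Y)_*T$, which collapses.
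\end{proof}

\subsection{Coordinate changes}
Let $\G$ be the group scheme of power series $t+b_1t^2+b_2t^3+\cdots$, and let $\G_m$ be the normal subgroup on which $b_1,\dots,b_{m-1}$ vanish. As $MU_*MU=MU_*[b_1,b_2,\dots]$, the coaction $\psi$ on a comodule is an action of $\G$, and the primitive elements are the invariants.

When $j+1$ is not a power of $p$, a polynomial generator $x_j\in MU_{2j}$ can be chosen with
\begin{equation}\label{eq:x}
\psi(x_j)\in b_j+MU_*[b_1,\dots,b_{j-1}].
\end{equation}
Fix $n\geq 1$, and let $c_j\in MU_*$ be the coefficient of $t^{p^n(j+1)}$ in the $p$-series. Modulo $I_n$, the $p$-series is a series in $t^{p^n}$ and $c_0=v_n$. Conjugating it by the universal element of $\G$ gives, for $j\geq1$,
\begin{equation}\label{eq:c}
\psi(c_j)\in v_n^{j+1}b_j-v_nb_j^{p^n}+MU_*[b_1,\dots,b_{j-1}] \pmod{I_n}.
\end{equation}
In particular $c_j$ is $\G_m$-invariant modulo $I_n$ when $j<m$.

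\subsection{Ravenel's spectra}
There are $\E_2$-maps $\Sph=X(1)\to X(2)\to\cdots$ with colimit $MU$. Both $MU_*X(m)$ and $X(m)_*X(m)$ are polynomial over their coefficient rings on $b_1,\dots,b_{m-1}$~\cite[\S1]{DHS}. It follows that $\pi_iX(m)=\pi_iMU$ for $i\leq 2m-2$, and that
\[
\pi_*(MU\otimes_{X(m)}MU)=MU_*[b_j: j\geq m],
\]
with right unit given by the action of $\G_m$. For any spectrum $Y$, the coaction identifies $(MU_*Y)^{\G_m}$ with the primitives in $MU_*(Y\otimes X(m))$.

\begin{lem}\label{lem:rees}
For each $j\geq1$ there is a graded $\E_2$-ring $\cR=\bigoplus_{N\geq0}\cR_N$ with $MU_*\cR=MU_*[\beta_0,\dots,\beta_j]$, where $\beta_i$ has weight $1$ and degree $2i+2$, and $\G$ acts on the $\beta_i$ by unitriangular matrices. The spectrum $\Sigma^{-2N}\cR_N$ is a finite even complex with cells in dimensions $0$ to $2jN$. It has a map to $X(j+1)$ given in homology by $\beta_0\mapsto1$ and $\beta_i\mapsto b_i$.
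\end{lem}
\begin{proof}
This is the Rees ring of the Bott filtration of $\Omega SU(j+1)$; see~\cite{Mitchell} for the homology and~\cite{HY} for the multiplicative structure. The $N$th stage of that filtration is a deformation retract of the space of length $N$ quotients of the trivial holomorphic bundle of rank $j+1$ on a disc. Disjoint union of discs gives the $\E_2$-structure, and $\cR_N$ is the Thom spectrum of the rank $N$ bundle of sections of the quotient.
\end{proof}

\subsection{Smith's idempotents}\label{sec:smith}
For $r\geq 1$ put $N(r)=(p-1)r(r+1)/2$. The Young symmetrizer of the partition $((p-1)r,\dots,2(p-1),p-1)$ gives an idempotent $e_r\in\Z_{(p)}[\Sigma_{N(r)}]$~\cite[Appendix C]{Ravenel}. It annihilates the $N(r)$th tensor power of a free module of rank $r-1$. For a field $k$ of characteristic $p$, the module $e_r(k^r)^{\otimes N(r)}$ is the Steinberg representation of $GL_r$ twisted by $\det^{p-1}$. In particular it is nonzero, and it is projective over $GL_r(\F_p)$.

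\section{Self-maps of small modules}\label{sec:selfmaps}
The goal of this section is to construct self-maps on modules with a controlled number of cells. We adjoin a variable $y$ and use Smith's idempotent to cut out a module supported where $y$ equals a given primitive element.

\subsection{The construction}
Let $A$ be an $\E_2$-ring. For $y$ of positive even degree, the free associative ring $\Sph[y]$ is an $\E_2$-ring, being the Thom spectrum of an $\E_2$-map $\mathbb{N}\to\Z\times BU$. We write $P[y]=P\otimes\Sph[y]$.

The category of $A$-modules need not be braided. However, $A$ is homotopy commutative, so the retracts of the modules $A\otimes Y$, with $Y$ a finite spectrum, form a symmetric monoidal subcategory of the homotopy category. Let $P$ be such a retract and let $\phi\in\pi_dP[y]$ with $d$ even. The cofibre $Z$ of $\phi\colon\Sigma^dA[y]\to P[y]$ is filtered, with associated graded $P[y]\oplus\Sigma^{d+1}A[y]$. We call $\phi$ \emph{symmetric} if $Z\otimes_{A[y]}Z$ has a filtered self-map inducing the symmetry on the associated graded.

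\begin{lem}\label{lem:symmetric}
The class $\phi$ is symmetric if a certain obstruction in $\pi_{2d+1}(P\otimes_AP)[y]$ vanishes. If $P=A\otimes Y$ with $Y$ a skeleton of $MU$, the obstruction maps to the Browder bracket of the two images of $\phi$ in the $\E_2$-ring $A[y]\otimes MU\otimes MU$.
\end{lem}
\begin{proof}
The filtered module $Z\otimes Z$ is the total cofibre of the square $\phi\otimes\phi$. It is enough to identify this square with its transpose, using the symmetry of $P\otimes_AP$ at the last vertex and the identity at the others. The edges match, so the obstruction is the difference of the two homotopies filling the square. If $P=A\otimes Y$, these are the two Eckmann--Hilton homotopies, which move one copy of $\phi$ past the other on opposite sides. Their difference is the full rotation, which defines the Browder bracket.
\end{proof}

\begin{lem}\label{lem:power}
Let $\Lambda$ be an $\E_2$-ring in which the integer $q\geq1$ is zero, let $z\in\pi_*\Lambda$ have even degree, and put $K=\Lambda/z^q$. Then $z^q$ acts as zero on $K$, and so $K\otimes_\Lambda K\simeq K\oplus\Sigma^{q|z|+1}K$.
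\end{lem}
\begin{proof}
The tautological commutation of the map $z$ with its own power $z^q$ induces a self-map $z'$ of $K$ with $(z')^q=0$. The central self-map $z\otimes 1_K$ agrees with $z'$ on both cells, so their difference $\nu$ has square zero. Therefore $0=(z\otimes 1_K-\nu)^q=z^q\otimes 1_K$.
\end{proof}

\begin{prop}\label{prop:smith}
Let $A\to\Lambda$ be a map of connective $\E_2$-rings which is an isomorphism on $\pi_0$. Suppose that $\pi_0A$ is local and is annihilated by a power $q$ of $p$. Let $\xi\in\pi_*\Lambda$ have positive even degree, and put $|y|=|\xi|$. Suppose that $\Lambda\otimes_AP$ is free on $r$ classes of even degree, one of which is $\iota$, and that $\phi\in\pi_*P[y]$ is a symmetric class with image $(y-\xi)^q\iota$. Then there is an $A$-module $W$ with a self-map $y$ such that:
\begin{itemize}
\item[(a)] $W$ has $c$ cells, where $1\leq c\leq q(r+1)^{N(r)}$, and $\Lambda\otimes_AW$ is free of rank $c$;
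\item[(b)] $y-\xi$ is nilpotent on $\Lambda\otimes_AW$.
\end{itemize}
\end{prop}
\begin{proof}
Put $N=N(r)$. Write $e_r$ in terms of adjacent transpositions, and replace each by the given self-map of $Z\otimes Z$. This defines a filtered self-map $\epsilon$ of $Z^{\otimes N}$ which induces $e_r$ on the associated graded. Then $\epsilon^2-\epsilon$ is nilpotent, so after replacing $\epsilon$ by a polynomial in it we may assume that it is idempotent. Let $W$ be its image, an $A[y]$-module.

Put $\theta=(y-\xi)^q$ and $K=\Lambda[y]/\theta$, so that $K$ is free of rank $q$ over $\Lambda$. We have $\Lambda\otimes_AZ\simeq K\oplus P'[y]$, where $P'=(\Lambda\otimes_AP)/\iota$ is free of rank $r-1$. By Lemma~\ref{lem:power},
\[
\Lambda\otimes_AZ^{\otimes N}\simeq (P')^{\otimes N}[y]\oplus T,
\]
where $T$ is a sum of at most $(r+1)^N$ shifts of $K$. The first stage of the filtration gives a map
\[
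i\colon\pi_*(\Lambda\otimes_AP^{\otimes N})[y]\longrightarrow\pi_*(\Lambda\otimes_AZ^{\otimes N})
\]
with $ie_r=\epsilon i$. After inverting $\theta$, it is the projection to $(P')^{\otimes N}[y,\theta^{-1}]$, which $e_r$ annihilates. Hence $\pi_*(\Lambda\otimes_AW)$ is $\theta$-power torsion, and so is a retract of $\pi_*T$. It is therefore annihilated by $\theta$ and projective over $\pi_*\Lambda$. As $\pi_0\Lambda$ is local, it is free of some rank $c\leq q(r+1)^N$. The kernel of $i$ consists of multiples of $\theta$, while the image of $e_r$ is a nonzero summand of the source. Thus $c\geq1$.

Finally, $W$ is bounded below and the homotopy of $\pi_0A\otimes_AW$ is free of rank $c$. By the Hurewicz theorem $W$ has a cell structure over $A$ with exactly $c$ cells.
\end{proof}

\subsection{Lifting primitive elements}
\begin{thm}\label{thm:F}
Let $A$ be a connective $\E_2$-ring such that $\pi_0A$ is local and $p$ is nilpotent in it. If $\xi\in MU_*A$ is primitive and of even degree, then $\xi^{p^j}$ lies in the image of $\pi_*A$ for some $j$.
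\end{thm}
\begin{proof}
We may assume that $|\xi|>0$. Let $q$ be a power of $p$ which is zero in $A$, and consider $(y-\xi)^q\in\pi_d(A[y]\otimes MU)$. It lifts to a class $\phi$ in $A[y]\otimes Y$, where $Y$ is the $(2d+2)$-skeleton of $MU$. Browder brackets are derivations, so they vanish on $q$th powers. By Lemma~\ref{lem:symmetric} and connectivity, $\phi$ is symmetric. Since $\xi$ is primitive, Proposition~\ref{prop:smith} applies with $\Lambda=MU\otimes A$ and $P=A\otimes Y$.

Call a self-map $f$ of a compact $A$-module a \emph{$\xi$-map} if $MU\otimes f-\xi^{p^j}$ is nilpotent for some $j$. Left and right multiplication by $\xi$ on a compact $\Lambda$-module differ by a nilpotent central map, so the side does not matter. The module $W$ has a $\xi$-map and finitely builds $A$ by Lemma~\ref{lem:nil}(b). It remains to show that the modules with a $\xi$-map form a thick subcategory.

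By Lemma~\ref{lem:nil}(a), two commuting $\xi$-maps agree after raising each to a suitable power of $p$. Apply this to the two induced self-maps of $M'\otimes_AM^\vee$. It shows that $\xi$-maps on $M$ and $M'$ have powers which commute with every map $M\to M'$. They therefore induce self-maps of retracts and of cofibres, and these are again $\xi$-maps.
\end{proof}

\subsection{Uniform periodicity}
Fix $n\geq1$ and a generalized Moore spectrum $V$ of type $n$ with an $\E_2$-ring structure, which exists by~\cite{Burklund}. The ring $MU_*V$ is even, and $I_n$ is nilpotent in it.

\begin{thm}\label{thm:uniform}
There is a constant $C$, depending only on $V$, with the following property. Let $k\geq n$ and $m=p^k$. Then there is a $V\otimes X(m)$-module $W$ with $c$ cells, where $1\leq c\leq C$, and with commuting self-maps $y_i$ for $k-n<i\leq k$, such that:
\begin{itemize}
\item[(a)] $MU\otimes_{X(m)}W$ is free of rank $c$ over $V\otimes MU$;
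\item[(b)] each $y_i-c_{p^i-1}$ is nilpotent on $MU\otimes_{X(m)}W$.
\end{itemize}
\end{thm}
\begin{proof}
Put $A=V\otimes X(m)$ and $\Lambda=V\otimes MU$. It is enough to treat a single $\xi=c_{p^i-1}$, since we can then tensor the $n$ resulting modules over $A$. By~\eqref{eq:c} there is a power $q$ of $p$, depending only on $V$, such that $q=0$ in $A$ and the two images of $(y-\xi)^q$ in $\pi_*(\Lambda\otimes_A\Lambda)[y]$ agree. Put $d=q|\xi|$ and $D=2d+2$, so that $D\leq4qp^{n+k}$. Let $Y$ be the $D$-skeleton of $MU$. Then $A\otimes Y$ and $A\otimes Y\otimes Y$ have no odd homotopy below degree $D$.

We first find a small retract of $A\otimes Y$. Let $Q$ be the quotient of $\Lambda$ by all the $x_j$ with $j\geq m$ and $j+1$ not a power of $p$. By~\eqref{eq:x}, the $A$-cells of $Q$ correspond to the monomials in variables of degrees $2(p^{k+1}-1),2(p^{k+2}-1),\dots$. The number of cells of its $D$-skeleton $Q^{(D)}$ is therefore bounded independently of $k$. The map $A\otimes Y\to\Lambda\to Q$ lifts to $Q^{(D)}$. By evenness, the bottom cell of $A\otimes Y$ extends to a map $Q^{(D)}\to A\otimes Y$. The composite lies in the finite ring $\pi_0\End_A(A\otimes Y)$, so a power of it is idempotent. Its image $P$ contains the bottom cell $\iota$ and is a retract of both $A\otimes Y$ and $Q^{(D)}$. Hence $\Lambda\otimes_AP$ is free of bounded rank, with a basis containing $\iota$.

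By evenness again, $\iota$ extends to a map $\Lambda^{(D)}\to P$ from the $D$-skeleton of the $A$-module $\Lambda$. Lift $(y-\xi)^q$ to $\Lambda^{(D)}[y]$, and let $\phi$ be its image in $P[y]$. By the choice of $q$, the class $\phi$ maps to $(y-\xi)^q\iota$ in $\Lambda\otimes_AP[y]$. It is symmetric since $\pi_{2d+1}(P\otimes_AP)[y]=0$. Now apply Proposition~\ref{prop:smith}.
\end{proof}

\section{Artinian ring spectra}
In this section we describe the action of $\G$ on the complex bordism of an artinian ring spectrum, and use it to decompose $B\otimes X(m)$.

\begin{defn}
An $\E_2$-ring $B$ is \emph{periodic artinian} if $\pi_*B$ is a graded local ring of finite length, contains a unit of positive degree, and has $p$ nilpotent. We write $\cO$ for the quotient of $MU_{2*}B$ by its nilradical, and put $B_m=B\otimes X(m)$.
\end{defn}

\begin{lem}\label{lem:Fiso}
The map $\pi_{2*}B_m\to\cO^{\G_m}$ has nil kernel, and every homogeneous element of the target has a $p^j$th power in the image. Likewise, every homogeneous invariant in $\cO[\beta_0,\dots,\beta_j]$ has a power coming from $\pi_*(B\otimes\cR)$.
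\end{lem}
\begin{proof}
The first claim is the nilpotence theorem. An element which is invariant modulo nilpotents has an invariant $p^j$th power. If $u$ is a unit of positive even degree, then $B=(\tau_{\geq0}B)[u^{-1}]$, and inverting $u$ commutes with taking primitives. We may therefore apply Theorem~\ref{thm:F} to $\tau_{\geq0}B\otimes X(m)$ and to $\tau_{\geq0}B\otimes\cR$.
\end{proof}

Taking $m=1$ shows that $\cO^\G$ is a graded field. Since $v_n$ is invariant modulo $I_n$, either every $v_n$ is zero in $\cO$, or the first nonzero $v_n$ is a unit. We say that $B$ has \emph{height} $\infty$ or $n$ accordingly. For the rest of this section and in the next, $B$ is periodic artinian of height $n<\infty$.

\subsection{Orbits}
A \emph{point} is a ring map $x\colon\cO\to\Omega$ to an algebraically closed field. Its stabilizer in $\G(\Omega)$ consists of strict automorphisms of a formal group law of height $n$, and so does not change when $\Omega$ is enlarged.

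By~\eqref{eq:c}, the ring $\cO[b_1,\dots,b_j]/(\psi c_1,\dots,\psi c_j)$ is finite free and \'etale over $\cO$. The same is true when we restrict to $\G_m$ and impose only the equations $\psi c_i=0$ for $m\leq i\leq j$. We will take norms along these extensions.

\begin{lem}\label{lem:orbits}
Two points $x,x'\colon\cO\to\Omega$ which agree on $\cO^{\G_m}$ lie in the same $\G_m(\Omega)$-orbit.
\end{lem}
\begin{proof}
Let $S_x$ be the nonempty profinite set of those $g\in\G_m(\Omega)$ with $c_i(gx)=0$ for all $i\geq m$. Given $f_1,\dots,f_s\in\cO$, choose $m'\geq m$ such that they are all $\G_{m'}$-invariant. For indeterminates $t_i$, consider the product of $t_0+\sum_i t_if_i(gx)$ as $g$ runs over the image of $S_x$ in $\G_m/\G_{m'}$. This is the value at $x$ of a norm, which is a polynomial with coefficients in $\cO$. It depends only on the $\G_m$-orbit of $x$. As $\cO$ is reduced, its coefficients lie in $\cO^{\G_m}$.

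By unique factorization, the sets $S_x\cdot x$ and $S_{x'}\cdot x'$ have the same image under $(f_1,\dots,f_s)$. This holds for all finite families, so the two sets are equal by compactness.
\end{proof}

\begin{defn}
We say that $B$ has \emph{finite inertia} if some point has finite stabilizer.
\end{defn}

Using the grading to rescale by a transcendental, we can give any point a homogeneous kernel without changing the order of its stabilizer. Such a point is injective on $\cO^\G$. Any two of them therefore agree on $\cO^\G$ over a suitable common extension field, and lie in one orbit there by Lemma~\ref{lem:orbits}. In particular, if $B$ has finite inertia then all stabilizers are finite.

Fix a point $x$ with homogeneous kernel, and let $H$ be its stabilizer. Every minimal prime of $\cO$ is homogeneous, and so is the kernel of a point in the orbit of $x$. Hence the orbit map
\[
h=x\circ\psi\colon\cO\longrightarrow\Omega[b_1,b_2,\dots]
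\]
is injective. It embeds $\pi_{2*}B_m$, modulo nilpotents, in $\Omega_m=\Omega(b_1,\dots,b_{m-1})$.

\begin{lem}\label{lem:degree}
Suppose that $H$ is finite. Let $L\subset\Omega_m$ be a subfield containing $\Omega$, the image of $\pi_{2*}B_m$, and the elements $h(c_{p^i-1})$ for $p^i\leq m$. Then $[\Omega_m:L]\leq|H|$.
\end{lem}
\begin{proof}
The $x_j$ with $j<m$ come from $\pi_*X(m)$. By~\eqref{eq:x} and~\eqref{eq:c}, the extension $\Omega_m/L$ is therefore finite and separable. An $L$-embedding of $\Omega_m$ in an algebraic closure is a point $g$ of $\G/\G_m$. By Lemma~\ref{lem:Fiso}, the restriction of $gx$ to $\cO^{\G_m}$ does not depend on the embedding. By Lemma~\ref{lem:orbits}, all such $g$ lie in one coset of the image of $H$.
\end{proof}

\subsection{Monic classes}
As an $X(j)$-module, $X(j+1)$ has one cell in each dimension $2ji$. Let $J_{j,N}$ be the skeleton formed by the first $N$ cells.

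\begin{prop}\label{prop:monic}
For each $j\geq1$ there are an integer $N_j\geq1$ and a class $f_j\in\pi_{2jN_j}B_{j+1}$ whose image in $\cO[b_1,\dots,b_j]$ is monic of degree $N_j$ in $b_j$, such that the powers of $f_j$ give an equivalence of $B_j$-modules
\[
\bigoplus_{i\geq0}\Sigma^{2jN_ji}B\otimes J_{j,N_j}\simeq B_{j+1}.
\]
\end{prop}
\begin{proof}
Take the norm of $\psi(\beta_j)$ along $\cO\to\cO[b_1,\dots,b_j]/(\psi c_1,\dots,\psi c_j)$. As in Lemma~\ref{lem:orbits}, it is an invariant element of $\cO[\beta_0,\dots,\beta_j]$. It is homogeneous in the $\beta_i$ and monic in $\beta_j$. By Lemma~\ref{lem:Fiso} a power of it, of weight $N_j$ say, comes from $\pi_*(B\otimes\cR_{N_j})$. Let $f_j$ be the image of this class in $\pi_*B_{j+1}$.

By Lemma~\ref{lem:rees}, the class $f_j^i$ is carried by a finite complex of dimension $2jN_ji$ mapping to $X(j+1)$. By cellular approximation, the first $s$ summands therefore map to $B\otimes J_{j,sN_j}$. This is an isomorphism in $MU$-homology because $f_j$ is monic. It is a map of compact $B_j$-modules, so it is an equivalence by Lemma~\ref{lem:nil}(a). Now let $s$ tend to infinity.
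\end{proof}

\section{Nilpotence from finite inertia}
We now show that finite inertia forces the tower of the $B_m$ to stabilize.

Let $P_m=(\pi_{2*}B)[f_1,\dots,f_{m-1}]$, viewed as a polynomial ring acting on $B_m$-modules. By Proposition~\ref{prop:monic} and induction, the homotopy of a compact $B_m$-module is finitely generated over $P_m$. This ring has a unique minimal prime $\eta$. For a compact $B_m$-module $M$ we define
\[
\lambda_m(M)=\frac{\mathrm{length}\,(\pi_*M)_\eta}{N_1\cdots N_{m-1}},
\]
where the localization is ungraded. This is subadditive in cofibre sequences. Let $V$ be as in Theorem~\ref{thm:uniform}, and put $\ell_m=\lambda_m(V\otimes B_m)$.

\begin{lem}\label{lem:monotone}
We have $\lambda_{m+1}(M\otimes_{B_m}B_{m+1})\leq\lambda_m(M)$. If $\ell_{m+1}=\ell_m$, then $\pi_*(V\otimes B_m)\to\pi_*(V\otimes B_{m+1})$ is injective.
\end{lem}
\begin{proof}
Put $M'=M\otimes_{X(m)}J_{m,N_m}$. Proposition~\ref{prop:monic} gives $\pi_*(M\otimes_{B_m}B_{m+1})=(\pi_*M')[f_m]$. Since $M'$ is an extension of $N_m$ shifts of $M$, the inequality follows. In the case of equality, the kernel of $\pi_*M\to\pi_*M'$ vanishes at $\eta$.

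It remains to show that a homogeneous element $g\in P_m\setminus\eta$ acts injectively on $\pi_*(V\otimes B_m)$. Consider the coaction
\[
\psi\colon\pi_*(V\otimes B_m)\longrightarrow\pi_*(V\otimes B_m\otimes X(m))=\pi_*(V\otimes B_m)[b_1,\dots,b_{m-1}],
\]
which is an injective ring map. Modulo nilpotents, $\psi(f_j)$ is monic in $b_j$ and involves only $b_1,\dots,b_j$. One coefficient of $g$ is a unit of $\pi_*B$. Comparing lexicographic leading terms, we see that one coefficient of $\psi(g)$ is a unit. By McCoy's theorem $\psi(g)$ is not a zero divisor, and so neither is $g$.
\end{proof}

\begin{lem}\label{lem:integral}
Suppose that $H$ is finite. Let $m=p^k$ and $W$ be as in Theorem~\ref{thm:uniform}. Then $|H|!\cdot\lambda_m(B\otimes W)$ is an integer.
\end{lem}
\begin{proof}
Let $\kappa\subset\Omega_m$ be the fraction field of $h(\pi_{2*}B_m)$. Let $\kappa'$ be obtained from $\kappa$ by adjoining $h(c_{p^i-1})$ for $k-n<i\leq k$. For $i\leq k-n$, the class $c_{p^i-1}$ has degree at most $2m-2$, and so comes from $\pi_*X(m)$. Lemma~\ref{lem:degree} therefore gives $[\Omega_m:\Omega\kappa']\leq|H|$.

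By Lemma~\ref{lem:Fiso}, there are $\gamma_i\in\pi_*B_m$ and a power $q$ of $p$ such that $\gamma_i$ maps to $c_{p^i-1}^q$ in $\cO$. The self-map $y_i^q-\gamma_i$ of $B\otimes W$ becomes nilpotent after base change along $X(m)\to MU$. Since $MU\otimes MU$ is free over $MU\otimes X(m)$, it also becomes nilpotent after tensoring with $MU$. Thus it is nilpotent by Lemma~\ref{lem:nil}(a). It follows that every composition factor of $\pi_*(B\otimes W)_\eta$, as a module over $(\pi_{2*}B_m)_\eta[y_i]$, is isomorphic to $\kappa'$.

The residue field of $\eta$ is $k_0(f)=k_0(f_1,\dots,f_{m-1})$, where $k_0\subset\Omega$ is generated by the image of $\pi_{2*}B$. The length of $\pi_*(B\otimes W)_\eta$ is therefore a multiple of $[\kappa':k_0(f)]$. The residue fields of $\kappa'\otimes_{k_0(f)}\Omega(f)$ are conjugate under $\mathrm{Aut}(\Omega/k_0)$, and one of them is $\Omega\kappa'$. Hence $[\kappa':k_0(f)]$ is a multiple of
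\[
[\Omega\kappa':\Omega(f)]=\frac{N_1\cdots N_{m-1}}{[\Omega_m:\Omega\kappa']}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:artinian}
Let $B$ be a periodic artinian $\E_2$-ring of height $n<\infty$ with finite inertia. Then $V\otimes B_m$ is complex orientable for large $m$, and $B$ is $MU$-nilpotent.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:monotone}, the sequence $\ell_m$ is non-increasing. Let $\ell_\infty$ be its limit. Take $m=p^k$, and let $W$ be the module of Theorem~\ref{thm:uniform}, with $c\leq C$ cells. Since $W$ is compact, it already becomes free over $V\otimes X(m')$ for some $m'>m$. Monotonicity and subadditivity give
\[
c\,\ell_{m'}\leq\lambda_m(B\otimes W)\leq c\,\ell_m.
\]
By Lemma~\ref{lem:integral}, the interval $[\ell_{m'},\ell_m]$ meets the discrete set $(C!\,|H|!)^{-1}\Z$, which does not depend on $k$. Choose $k$ so large that $(\ell_\infty,\ell_m]$ does not meet this set. Then $\ell_{m'}=\ell_\infty$, and so the sequence is constant from $m'$ onwards.

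By Lemma~\ref{lem:monotone}, the map $\pi_*(V\otimes B_{m'})\to\pi_*(V\otimes B\otimes MU)$ is injective. Hence $\K(V\otimes B_{m'})=0$, and $V\otimes B_{m'}$ is complex orientable by Lemma~\ref{lem:ahss}. In particular it is $MU$-nilpotent. It finitely builds $B_{m'}$ by Lemma~\ref{lem:nil}(c). Finally, $B_{j+1}$ has $B\otimes J_{j,N_j}$ as a retract, which finitely builds $B_j$ by Lemma~\ref{lem:nil}(b). By descending induction, $B=B_1$ is $MU$-nilpotent.
\end{proof}

\section{Noetherian ring spectra}
In this section we prove our main results. Let $R$ be a commutative noetherian ring spectrum.

Given a homogeneous prime $\p$ of $\pi_*R$, choose elements $a_1,\dots,a_r$ of even degree generating an ideal with radical $\p$, and put
\[
\Kos_s(\p)=R_\p/(a_1^s,\dots,a_r^s).
\]
For large even $s$ this is an $\E_2$-algebra over $R_\p$, by Burklund's theorem~\cite[Theorem 1.5]{Burklund}, and we consider only such $s$. Its homotopy has finite length, so it is a finite product of $\E_2$-algebras with graded local homotopy. We call these the \emph{Koszul factors} of $R$. If $p\notin\p$, they are rational. If $p\in\p$ and the graded residue field of $\p$ is concentrated in degree zero, they are bounded. Then every $v_i$ is nilpotent in their bordism, and we assign them height $\infty$. In the remaining case they are periodic artinian.

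\subsection{Finite inertia}
We use two results of Burklund, Schlank and Yuan. Write $E_n(L)$ for the Lubin--Tate theory of a perfect ring $L$.
\begin{itemize}
\item[(N1)] Every $T(n)$-local commutative ring spectrum has a nilpotence detecting map to $E_n(L)$ for some perfect ring $L$ of Krull dimension zero~\cite[Theorem 5.1]{BSY}. In particular, a given nonzero algebra remains nonzero after base change to $E_n(L)$ for some algebraically closed field $L$.
\item[(N2)] For $E=E_n(L)$, the ring $\pi_0E$ is the cofree algebra for power operations on $L$~\cite[\S3]{BSY}. In particular, two maps from a commutative $E$-algebra to $E$ agree on $\pi_0$ if they agree after composing with $\pi_0E\to L$.
\end{itemize}

\begin{prop}\label{prop:inertia}
Every Koszul factor $B$ of height $n$, with $1\leq n<\infty$, has finite inertia.
\end{prop}
\begin{proof}
We may assume that $R=R_\p$. Since $K(n)_*B\neq0$, (N1) gives an algebraically closed field $L$ and an $\E_\infty$-map $\alpha\colon R\to E=E_n(L)$ with $E\otimes_RB\neq0$. Let $\m=I_nE_*$.

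We claim that the $\alpha(a_i)$ generate an $\m$-primary ideal. Let $B'$ be any factor of $\Kos_s(\p)$. If it has height $j<n$, then $v_j$ is invertible on the compact $E$-module $E\otimes_RB'$, which is therefore zero by Nakayama's lemma. Otherwise $\m$ is nilpotent in $\pi_*(E\otimes_RB')$. Thus the Koszul object $E/(\alpha(a_1)^s,\dots,\alpha(a_r)^s)$ is nonzero and supported only at $\m$, which proves the claim.

Choose a complex orientation of $E$, and a point $x$ which factors through $MU_{2*}B\to\pi_{2*}(E\otimes_RB)$ and is injective on $E_*/\m$. Its stabilizer $H$ lies in the strict Morava stabilizer group. Thus $H$ acts on $E$ by $\E_\infty$-maps which are trivial on $E_*/\m$. For $g\in H$, the maps $\alpha$ and $g\alpha$ induce the same map $MU_{2*}R\to E_*/\m$, and hence the same map $E_0R\to L$. By (N2) they induce the same map $E_0R\to E_0$. Therefore $H$ fixes $\alpha(\pi_{2*}R)$ pointwise.

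Let $u\in\pi_{2d}R$ be a unit with $d>0$. By the claim, the domain $E_0$ is finite over the closed $W(L)$-subalgebra generated by the elements $\alpha(a_i^{2d}u^{-|a_i|})$. As $H$ fixes this subalgebra, it has finite image in $\mathrm{Aut}(E_0)$. An element of the stabilizer group which acts trivially on $E_0$ lies in the centre $\Z_p^\times$~\cite[\S14]{GH}. If it also fixes $\alpha(u)$, then it is a $d$th root of unity. Hence $H$ is finite.
\end{proof}

\subsection{The telescope conjecture}
\begin{thm}\label{thm:telescope}
For every $R$-module $M$ and every $n\geq0$, the maps $L_n^fM\to L_nM$ and $L_{T(n)}M\to L_{K(n)}M$ are equivalences.
\end{thm}
\begin{proof}
Let $C_n$ be the fibre of $L_n^f\Sph\to L_n\Sph$. Both localizations are smashing~\cite{Ravenel}, and $C_n\otimes MU=0$~\cite{RavenelProgress}. We show that $C_n\otimes R=0$.

Let $B$ be a Koszul factor. If it is rational or has height less than $\infty$, then it is $MU$-nilpotent by Proposition~\ref{prop:inertia} and Theorem~\ref{thm:artinian}. If it has height $\infty$, then by Lemma~\ref{lem:nil}(c) it is finitely built from $B\otimes V$ with $V$ of type $n+1$, and $C_n\otimes V=0$. In all cases $C_n\otimes B=0$.

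Suppose that $C_n\otimes R\neq0$, and let $\p$ be minimal in the support of its homotopy. Then $\pi_*(C_n\otimes R_\p)$ is nonzero and $\p$-power torsion. Hence $C_n\otimes\Kos_s(\p)\neq0$, which is a contradiction. This proves the first equivalence. The second follows by localizing with respect to a finite spectrum of type $n$.
\end{proof}

\subsection{Complex orientations}
Let $S_i$ be the strict Morava stabilizer group of height $i$. Its small congruence subgroups are torsion-free. Given $n$, we may therefore choose $r$ so that every element of order $p$ in $S_i$, for $1\leq i\leq n$, acts nontrivially on the Morava $K$-homology of $\CP^{r-1}$. Put
\[
F=e_r(\Sigma^\infty_+\CP^{r-1})^{\otimes N(r)}.
\]
Every matrix of order $p$ over $\overline{\F}_p$ is conjugate into $GL_r(\F_p)$. By Section~\ref{sec:smith}, the Morava $K$-homology of $F$ is therefore free over every subgroup of order $p$ of $S_i$. As $S_i$ lies in a division algebra, its elementary abelian subgroups are cyclic. By Chouinard's theorem the homology is free over every finite subgroup of $S_i$.

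\begin{thm}\label{thm:wood}
If $R$ is $L_n^f$-local, then $\K(R\otimes\End(F))=0$. Hence $R\otimes\End(F)$ is complex orientable, and so is $R\otimes X(m)$ when $2m>\dim F$.
\end{thm}
\begin{proof}
We first show that $\K(B\otimes\End(F))=0$ for every Koszul factor $B$. This is clear if $B$ is rational. Otherwise $B$ has height $i\leq n$ by Lemma~\ref{lem:nil}(c), and it is $MU$-nilpotent. It suffices to show that the Adams--Novikov $E_2$-term of $B\otimes\End(F)$ vanishes in positive filtration. Put $E=E_i(\F_{p^i})$. By Morava's change of rings theorem~\cite{Devinatz}, we need
\[
H^t_c(S_i;E_*(B\otimes\End(F)))=0\qquad\text{for }t>0.
\]
We may check this after base change to each strict henselization of $(E_0B)^{S_i}$. The discrete ring $E_0B$ then becomes coinduced from a local ring $A$ with an action of the inertia group $H$ of a prime. This group is finite by Proposition~\ref{prop:inertia}. By the choice of $F$ and Nakayama's lemma, $A\otimes_{E_0}E_0F$ is free over the skew group ring of $H$. Its tensor product with any equivariant $A$-module is thus induced from the trivial group. Shapiro's lemma now gives the vanishing.

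The module $\pi_*(R\otimes\End(F))$ is finitely generated over $\pi_*R$. By the Artin--Rees lemma and Krull's intersection theorem, a nonzero class in it remains nonzero in $\pi_*(\Kos_s(\p)\otimes\End(F))$ for some $\p$ and $s$. This proves that $\K(R\otimes\End(F))=0$. When $2m>\dim F$, the $X(m)$-module $X(m)\otimes F$ is free, so $R\otimes X(m)$ is a retract of $R\otimes\End(F)\otimes X(m)$. The remaining claims follow from Lemma~\ref{lem:ahss}.
\end{proof}

\begin{cor}\label{cor:bounded}
If $R$ has finite height or is complex orientable, then $\K(R\otimes\End(F))$ is bounded above for some nonzero finite even complex $F$.
\end{cor}
\begin{proof}
In the second case take $F=\Sph$. In the first, suppose that $R\otimes V$ is bounded above, where we may take $V$ of type $n+1\geq 1$. Then $R[u^{-1}]$ is $L_n^f$-local for every $u$ of positive degree. By Theorem~\ref{thm:wood}, each such $u$ acts nilpotently on the finitely generated module $\K(R\otimes\End(F))$. The claim follows since $\pi_*R$ is a finitely generated $\pi_0R$-algebra.
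\end{proof}

\section{Venkov's theorem and local Gorenstein duality}
We finish by applying these results to cochain spectra. In this section $R$ is a commutative noetherian ring spectrum which has finite height or is complex orientable. We fix a compact Lie group $G$ and an embedding of $G$ in $U=U(r)$.

\subsection{Finite generation}
\begin{lem}\label{lem:chern}
For $1\leq i\leq r$ there is a class $z_i\in(\tau_{\geq0}R)^*(BU)$ whose image in $H^*(BU;\pi_0R)$ is a positive power of the $i$th Chern class.
\end{lem}
\begin{proof}
The conclusion of Corollary~\ref{cor:bounded} passes to $\tau_{\geq0}R$, so we may assume that $R$ is connective. Put $Y=R\otimes\End(F)$, and suppose that $\K(Y)$ vanishes in degrees $\geq c$. Let $\Theta$ be the fibre of $\Sph\to MU$. We claim that there are $s$ and $a$ such that for every finite even complex $T$:
\begin{itemize}
\item[(i)] $\Theta^{\otimes s}\otimes R\otimes T\to R\otimes T$ is zero on homotopy;
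\item[(ii)] $p^a\K(R\otimes T)=0$.
\end{itemize}
Both statements hold with $\tau_{<c}Y$ in place of $R$. Indeed, this is a finite extension of Eilenberg--Mac Lane spectra, and a power of $p$ times its identity factors through an $H\Z$-module. By Lemma~\ref{lem:ahss}, $\K(Y\otimes T)$ injects into $\K(\tau_{<c}Y\otimes T)$, so both hold for $Y$. Since $\Sigma\Theta$ has even cells, the spectra satisfying (i) for some $s$ form a thick subcategory, and $Y$ finitely builds $R$. Statement (ii) passes to $R$ by means of the trace $Y\to R$.

Consider the multiplicative spectral sequence of the cosimplicial ring $C^*(BU;R\otimes MU^{\otimes\bullet+1})$, and apply the Milnor sequence for the skeleta of $BU$. By (i), a class on the zero line which survives to $E_{2s+2}$ comes from $R^*(BU)$. By (ii), the $E_2$-term is annihilated by $p^{4a}$ in filtrations $\geq2$. By the Leibniz rule, every even class on the zero line of $E_2$ has a power coming from $R^*(BU)$.

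In the Atiyah--Hirzebruch spectral sequence for the stable cohomotopy of $BU$, some power $w$ of the $i$th Chern class supports no differential of length at most $c$. By Lemma~\ref{lem:ahss}, its image in the spectral sequence for $Y^*(BU)$ is a permanent cycle, and that spectral sequence degenerates at a finite page. Hence $w$ is the leading term of a self-map of the module $C^*(BU;R)\otimes F$. Over $C^*(BU;R\otimes MU)$ this module is free. The determinant of the self-map lies on the zero line of $E_2$, and its leading term is a power of $w$. A power of it lifts to the required class.
\end{proof}

\begin{thm}\label{thm:venkov}
For every representation $W$ of $G$, the cohomology $R^*(BG^W)$ of the Thom spectrum is finitely generated over $R^*[[z_1,\dots,z_r]]$. In particular $R^*(BG)$ is noetherian, and $R^*(BH)$ is finite over it for every closed subgroup $H$.
\end{thm}
\begin{proof}
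The skeleta of $BU$ give a conditionally convergent spectral sequence
\[
H^*(BU;R^*(U_+\wedge_GS^W))\Longrightarrow R^*(BG^W)
\]
of modules over $R^*[z_1,\dots,z_r]$. Its $E_2$-term is a noetherian module. The increasing chain of boundaries therefore stabilizes, so the spectral sequence degenerates at a finite page and converges strongly. Lifts of generators of $E_\infty$ generate the abutment over the power series ring.
\end{proof}

\subsection{Duality}
Let $A$ be a commutative noetherian ring spectrum and $\q$ a homogeneous prime of $A_*$. As in~\cite{PW}, we write $\Gamma_\q$ for local cohomology, $I_\q$ for the injective hull of $A_*/\q$, and $\I_\q$ for the unique $A$-module with homotopy $I_\q$. We call an $A$-module $\omega$ \emph{dualizing at $\q$} if $\Gamma_\q\omega_\q$ is a shift of $\I_\q$. Thus $A$ has local Gorenstein duality if it is dualizing at every prime. The next lemma is a form of the dual localization of~\cite{GL}.

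\begin{lem}\label{lem:localize}
Suppose that $\pi_*\omega$ is finitely generated. If $\omega$ is dualizing at $\m$, then it is dualizing at every $\q\subset\m$.
\end{lem}
\begin{proof}
We may assume that $A_*$ is local with maximal ideal $\m$ and that $A_*/\q$ has graded dimension one. We suppress shifts. Write $\hat A$ for the $\m$-adic completion of $A_*$, and let $\hat\q$ be a minimal prime over $\q\hat A$. Let $K_s$ be the Koszul object on the $s$th powers of generators of $\q$. The hypothesis gives
\[
\pi_*\Hom_A(K_s,\omega)\otimes_{A_*}\hat A\cong\Hom_{A_*}(\pi_*\Gamma_\m K_s,I_\m).
\]
The module $\pi_*\Gamma_\m K_s$ is an extension of $H^0_\m(\pi_*K_s)$ and $H^1_\m(\pi_*K_s)$. The first has finite length, so its dual vanishes at $\hat\q$. The tower $\pi_*K_s$ is pro-isomorphic to $A_*/\q^s$. Writing $M=\pi_*\Gamma_\q\omega_\q$, we obtain
\[
M\otimes_{A_*}\hat A_{\hat\q}\cong\colim_s\Hom_{A_*}(H^1_\m(A_*/\q^s),I_\m)_{\hat\q}\cong I_{\hat\q},
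\]
where the last step is local duality over $\hat A$. Let $k(\q)$ be the graded residue field. By faithfully flat base change, $\mathrm{Ext}^t(k(\q),M)$ vanishes for $t>0$. Comparing lengths shows that it has rank one for $t=0$. As $M$ is $\q$-local and $\q$-power torsion, it is a shift of $I_\q$.
\end{proof}

\begin{thm}\label{thm:duality}
Suppose that $R$ has local Gorenstein duality. Then the module $\omega=C^*(BG^{\Ad};R)$ over $A=C^*(BG;R)$ is dualizing at every prime. In particular, $A$ has local Gorenstein duality if the adjoint bundle on $BG$ is $R$-orientable.
\end{thm}
\begin{proof}
Write $z=(z_1,\dots,z_r)$. We first show that the norm map $R\otimes BG_+\to\omega$ identifies its source with $\Gamma_z\omega$. The source is $z$-power torsion, because $z$ is nilpotent on each skeleton. The cofibre is $X^{tG}$ for $X=R\otimes S^{-\Ad}$, so we must show that $X^{tG}/z=0$. The Tate construction commutes with the limit of the Postnikov tower and the colimit of the Whitehead tower, and $z$ is defined over $\tau_{\geq0}R$. We may therefore assume that $X$ is an Eilenberg--Mac Lane spectrum. Then the $z_i$ act by powers of the Chern classes. The Koszul object of $H\Z$ on the Chern classes is $C^*(U;\Z)$, and $U$ is a finite free $G$-complex, so the Tate construction vanishes.

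By Theorem~\ref{thm:venkov} and Lemma~\ref{lem:localize}, it is enough to treat a maximal homogeneous ideal $\m$ of $A_*$. It contains $z$, and $A_*/z$ is finite over $R_*$, so $\p=\m\cap R_*$ is maximal. If $\Gamma_\p R\simeq\Sigma^\nu\I_\p$, then
\[
\Gamma_\m\omega\simeq\Sigma^\nu\Gamma_\m(\I_\p\otimes BG_+).
\]
Let $BG_k$ be the preimage of the $k$-skeleton of $BU$. By the proof of Theorem~\ref{thm:venkov}, the tower $R^*(BG_k)$ is pro-isomorphic to the tower $A_*/(z)^s$. Hence
\[
\pi_*(\I_\p\otimes BG_+)\cong\colim_s\Hom_{R_*}(A_*/(z)^s,I_\p).
\]
This is the $z$-power torsion submodule of an injective $A_*$-module, and so is injective. Its socle at $\m$ is $\Hom_{R_*}(A_*/\m,I_\p)$, which has rank one over $A_*/\m$. Its $\m$-power torsion submodule is therefore a shift of $I_\m$.
\end{proof}

\begin{ex}[Real $K$-theory]
The spectra $ko$ and $KO$ have finite height, and they have local Gorenstein duality by~\cite[\S9]{PW}. Hence $C^*(BG;ko_{(p)})$ and $C^*(BG;KO_{(p)})$ have local Gorenstein duality whenever the adjoint representation of $G$ has a spin structure. No condition on shift functions, of the kind left open at the end of~\cite{PW}, has to be checked.
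\end{ex}

Theorem~\ref{thm:telescope} needs no hypothesis on heights. The results of this section do, because our method says nothing about periodic Koszul factors of height $\infty$.

\begin{que}
Is every commutative noetherian ring spectrum $MU$-nilpotent?
\end{que}

\end{document}
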